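\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of Chen's theorem on products of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen proved a linear relation among the numbers of pairs of long cycles whose product preserves given blocks and has a given cycle-type on each block. We prove this relation from scratch by a short induction. The number of factorizations of a permutation into two long cycles satisfies a one-step recurrence, and in cycle notation this step visibly commutes with erasing a letter. The relation then comes from interchanging two sums. Chen's explicit formulas follow, as do results of Boccara, Zagier, Stanley, and F\'eray and Vassilieva.
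\end{abstract}

\section{Introduction}

Permutations are multiplied from right to left. A permutation of a finite set is a \emph{long cycle} if it has exactly one cycle. It is \emph{odd} if its number of letters minus its number of cycles is odd. For an integer partition $\lambda\vdash n$, let $\ell(\lambda)$ be the number of parts and $m_i(\lambda)$ the number of parts equal to $i$. As in~\cite{chen}, we write
\[
z_\lambda=\frac{n!}{\prod_i i^{m_i(\lambda)}\,m_i(\lambda)!}
\]
for the number of permutations of $[n]=\{1,\ldots,n\}$ of cycle-type $\lambda$, and $C(n,d)$ for the number of those with $d$ cycles.

Products of long cycles have been counted by recursions, integrals, characters and bijections; see~\cite{walkup,bw,boccara,zagier,stanley,cms,bdms} and, for recent work,~\cite{desai}. The answers are often very simple. Here are three examples, all of which are proved below.

\begin{theorem}[Zagier~\cite{zagier}, Stanley~\cite{stanley}]\label{thm:zs}
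If $d\equiv n\pmod 2$, then exactly $(n-1)!\,C(n+1,d)/\binom{n+1}{2}$ pairs of long cycles on $[n]$ have a product with $d$ cycles.
\end{theorem}

\begin{theorem}[Boccara~\cite{boccara}]\label{thm:boc}
For $n\ge2$, every odd permutation of $[n+1]$ is the product of an $(n+1)$-cycle and an $n$-cycle in exactly $2(n-1)!$ ways.
\end{theorem}

A composition $\alpha=(\alpha_1,\ldots,\alpha_k)\models n$ cuts $[n]$ into consecutive blocks $B_1,\ldots,B_k$ of sizes $\alpha_1,\ldots,\alpha_k$. A permutation is \emph{$\alpha$-separated} if it maps each block to itself.

\begin{theorem}[Chen~\cite{chen}]\label{thm:total}
Exactly $\frac{(n-1)!}{n+1-k}\prod_i\alpha_i!$ pairs of long cycles on $[n]$ have an $\alpha$-separated product.
\end{theorem}

Our subject is the main theorem of~\cite{chen}, stated below as Theorem~\ref{thm:main}. It is a relation among the finer numbers obtained by prescribing the cycle-type of the product on every block. Its one-block case is due to F\'eray and Vassilieva~\cite{fv} and was reproved in~\cite{chen0}. Chen's proof rests on a bijection for plane permutations~\cite{cr}, a reflection principle and a count of exceedances. These produce a recurrence for each side of the relation, after which the initial values are compared.

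We shall see that the relation is equivalent to Theorem~\ref{thm:boc}, so the proofs of that theorem are also points of comparison. One uses Frobenius' character formula and the Murnaghan--Nakayama rule (see~\cite[Section~2]{fr}). The simplest elementary proof known to us is that of Cori, Marcus and Schaeffer~\cite{cms}, based on a method of Lehman; we follow the account in~\cite[Section~3]{fr}. It introduces auxiliary sequences defined by an acyclic graph and shows by a sign argument that each yields a factorization. It then counts the sequences, finding $(n+1)!$, and sums distances along a cycle to show that each factorization arises $\binom{n+1}{2}$ times.

The proof given here has no such encoding and no overcount to correct. It consists of one recurrence (Lemma~\ref{lem:rec}) and one interchange of sums (eq.~\eqref{eq:swap}), and uses only cycle notation. The recurrence is of the classical cut-and-join kind, and we do not claim it as new: recursive constructions of these factorizations go back to Gleason (see~\cite{can}) and Walkup~\cite{walkup}. The idea of commuting the erasure of a letter with a recurrence occurs in Chen's key lemma~\cite{chen0,chen}, for the plane permutation recurrence. Our contribution is to apply it to the elementary recurrence instead, where the commutation is immediate and finishes the proof. We have not seen this argument elsewhere, although we know the older papers mainly through later accounts.

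\section{Erasing and splicing}\label{sec:splice}

We use cycle notation, but allow empty cycles. Thus a \emph{list} is a sequence $\rho=(A)(A')\cdots$ of possibly empty words in which no letter is repeated. If no word is empty, then $\rho$ represents a permutation of its letters, and we put
\[
f(\rho)=\#\{(s,t): s,t \text{ are long cycles on these letters and } t=\rho s\}.
\]
This is the number of factorizations $\rho=ts^{-1}$ into two long cycles, and it depends only on the cycle-type of $\rho$. If some word is empty, we put $f(\rho)=0$.

\begin{definition}
Let $\rho$ be a list with first word $A$. For a letter $x$, let $\rho-x$ be the list obtained by \emph{erasing} $x$. For a letter $z$, the \emph{splice} $\rho^z$ is obtained by cutting $A$ at $z$ if $z$ lies in $A$, and by moving $A$ into the place of $z$ otherwise:
\[
(UzV)\cdots\ \longmapsto\ (U)(V)\cdots,
\qquad
(A)\cdots(UzV)\cdots\ \longmapsto\ \cdots(UAV)\cdots .
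\]
\end{definition}

Erasing a letter $x\ne z$ only shortens $A$, $U$, $V$ or an untouched word. Hence
\begin{equation}\label{eq:commute}
(\rho-x)^z=\rho^z-x .
\end{equation}

\begin{lemma}\label{lem:rec}
If $\rho$ has at least two letters and its first word $A$ is nonempty, then $f(\rho)=\sum_z f(\rho^z)$, where $z$ runs over the letters of $\rho$.
\end{lemma}

\begin{proof}
An empty word of $\rho$ survives in every $\rho^z$, so we may assume there is none. Let $y$ and $w$ be the first and last letters of $A$ (possibly $y=w$), so that $\rho(w)=y$. Sort the pairs $(s,t)$ by the letter $z=s^{-1}(w)=t^{-1}(y)$. This letter is neither $w$ nor $y$, since $s$ and $t$ have no fixed points. Correspondingly $f(\rho^w)=f(\rho^y)=0$, since these lists contain an empty word.

Fix $z\ne w,y$. The long cycles with $s(z)=w$ and $t(z)=y$ arise from arbitrary long cycles $s',t'$ on the other letters by inserting $z$ just before $w$ and $y$, respectively. That is, $s=(w\,z)s'$ and $t=(y\,z)t'$, and the condition $t=\rho s$ reads
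\[
t'=(y\,z)\,\rho\,(w\,z)\,s'.
\]
Now $\rho\,(w\,z)$ is $(Uz)(V)\cdots$ or $\cdots(UzAV)\cdots$ in the two cases of the definition. In both it is $\rho^z$ with $z$ inserted just before $y$, that is, $(y\,z)\rho^z$. So the condition is $t'=\rho^z s'$, which has $f(\rho^z)$ solutions.
\end{proof}

For a list $\pi$, put
\[
F(\pi)=\sum_x f(\pi-x),
\]
where $x$ runs over the letters of $\pi$. This is zero if $\pi$ has an empty word. Otherwise it depends only on the permutation represented by $\pi$, and fixed points $x$ contribute nothing.

\begin{proposition}\label{prop:key}
If $\pi$ is an odd permutation of $n+1$ letters, then $F(\pi)=2(n-1)!$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\pi=(a\,b)$ and $F(\pi)=1+1$. Let $n\ge2$. Since $\pi$ is not the identity, we may write it with a first word $A$ of length at least two. Then Lemma~\ref{lem:rec} applies to every $\pi-x$, and eq.~\eqref{eq:commute} gives
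\begin{equation}\label{eq:swap}
F(\pi)=\sum_x\sum_{z\ne x}f\bigl((\pi-x)^z\bigr)
=\sum_z\sum_{x\ne z}f(\pi^z-x)=\sum_z F(\pi^z).
\end{equation}
When $z$ is the first or the last letter of $A$, the list $\pi^z$ has an empty word and contributes $0$. Each of the other $n-1$ splices is a permutation with one letter fewer than $\pi$ and one cycle more or fewer, so it is odd. By induction, $F(\pi)=(n-1)\cdot2(n-2)!$.
\end{proof}

\begin{example}
The splices of $\pi=(123)(45)$ at $z=1,\ldots,5$ are
\[
()(23)(45),\quad (1)(3)(45),\quad (12)()(45),\quad (1235),\quad (4123).
\]
Three of them are odd permutations of four letters, so $F(\pi)=3\cdot4=12$.
\end{example}

\noindent\textbf{Remark.} Proposition~\ref{prop:key} is Theorem~\ref{thm:boc} in another form. Let $s$ be an $n$-cycle with fixed point $x$. If $\pi$ fixes $x$, then so does $\pi s$. Otherwise $\pi s$ is $(\pi-x)s$ with $x$ inserted just before $\pi(x)$. Thus for $n\ge2$, $F(\pi)$ counts the $n$-cycles $s$ for which $\pi s$ is an $(n+1)$-cycle. This is not needed below.

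\section{Counting pairs with a separated product}

We keep the notation of~\cite{chen}. For a composition $\alpha$ with $k$ parts, $\Lambda\vdash\alpha$ means that $\Lambda=(\lambda^{[1]},\ldots,\lambda^{[k]})$ with $\lambda^{[i]}\vdash\alpha_i$. An $\alpha$-separated permutation has \emph{$\alpha$-type} $\Lambda$ if it has cycle-type $\lambda^{[i]}$ on $B_i$ for every $i$. There are $z_\Lambda=\prod_i z_{\lambda^{[i]}}$ such permutations, each with $\ell(\Lambda)=\sum_i\ell(\lambda^{[i]})$ cycles. When $\alpha\models n$, let $p^{(n)}_\Lambda$ be the number of pairs of long cycles on $[n]$ whose product has $\alpha$-type $\Lambda$.

If $j\ge1$ and $\lambda$ has a part $j+1$, then $\lambda^{\downarrow(j+1)}$ is obtained by lowering one such part to $j$. Applying this operation to the $i$-th partition of $\Lambda$ gives $\Lambda_i^{\downarrow(j+1)}$. For $\Lambda\vdash\alpha\models n+1$, define
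\[
\mathcal T_\Lambda=\sum_{i,j}\frac{\alpha_i}{2}\,j\,
m_j\bigl((\lambda^{[i]})^{\downarrow(j+1)}\bigr)\,
p^{(n)}_{\Lambda_i^{\downarrow(j+1)}},
\]
where the sum is over $1\le i\le k$ and all $j\ge1$ such that $j+1$ is a part of $\lambda^{[i]}$. We can now prove the main theorem.

\begin{theorem}[Chen~\cite{chen}]\label{thm:main}
If $\Lambda\vdash\alpha\models n+1$ and $\ell(\Lambda)\equiv n\pmod2$, then
\[
\mathcal T_\Lambda=(n-1)!\,z_\Lambda .
\]
\end{theorem}

\begin{proof}
Take a permutation $\pi$ of $\alpha$-type $\Lambda$; it is odd. Fix a term $(i,j)$ of $\mathcal T_\Lambda$, and write $\lambda=\lambda^{[i]}$, $\mu=\lambda^{\downarrow(j+1)}$ and $\Upsilon=\Lambda_i^{\downarrow(j+1)}$. The block $B_i$ has $(j+1)m_{j+1}(\lambda)$ letters $x$ lying in $(j+1)$-cycles of $\pi$. For each of them the cycle lengths of $\pi-x$ are the parts of $\Upsilon$, so $f(\pi-x)=p^{(n)}_\Upsilon/z_\Upsilon$. The formula for $z_\lambda$ gives
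\[
\frac{(j+1)\,m_{j+1}(\lambda)}{z_\Upsilon}=\frac{\alpha_i\,j\,m_j(\mu)}{z_\Lambda},
\]
so these letters contribute $\alpha_i\,j\,m_j(\mu)\,p^{(n)}_\Upsilon/z_\Lambda$ to $F(\pi)$. Summing over $(i,j)$ yields $F(\pi)=2\mathcal T_\Lambda/z_\Lambda$, and Proposition~\ref{prop:key} completes the proof.
\end{proof}

For completeness we derive the other two general results of~\cite{chen}. For $\alpha\models n$ and a sequence $d=(d_1,\ldots,d_k)$ of positive integers, let $p^{(n)}_{\alpha,d}$ count the pairs of long cycles whose product is $\alpha$-separated with $d_i$ cycles on $B_i$, and put $p^{(n)}_\alpha=\sum_d p^{(n)}_{\alpha,d}$. A product of two long cycles is even, so $p^{(n)}_{\alpha,d}=0$ unless $\sum_i d_i\equiv n\pmod 2$. Let $\partial_i\beta$ be the composition $\beta$ with its $i$-th part lowered by one. Terms with $\beta_i=1$ have coefficient zero below and are omitted.

\begin{theorem}\label{thm:sum}
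Let $\beta\models n+1$ have $k$ parts. If $\sum_i d_i\equiv n\pmod2$, then
\begin{equation}\label{eq:sum1}
\sum_{i=1}^k\binom{\beta_i}{2}p^{(n)}_{\partial_i\beta,\,d}=(n-1)!\prod_{i=1}^kC(\beta_i,d_i).
\end{equation}
If some part of $\beta$ exceeds $1$, then
\begin{equation}\label{eq:sum2}
\sum_{i=1}^k\binom{\beta_i}{2}p^{(n)}_{\partial_i\beta}=\frac{(n-1)!}{2}\prod_{i=1}^k\beta_i! .
\end{equation}
\end{theorem}

\begin{proof}
Sum Theorem~\ref{thm:main} over all $\Lambda\vdash\beta$ whose partitions have lengths $d_1,\ldots,d_k$. The right side becomes that of eq.~\eqref{eq:sum1}. On the left, fix $i$. Each $\Upsilon\vdash\partial_i\beta$ with these lengths occurs once for each distinct part $j$ of its $i$-th partition $\mu$. Its total coefficient is therefore $\frac{\beta_i}{2}\sum_j j\,m_j(\mu)=\binom{\beta_i}{2}$. This proves eq.~\eqref{eq:sum1}.

Now sum eq.~\eqref{eq:sum1} over all $d$ of the stated parity. The products on the right add up to the number of odd $\beta$-separated permutations, which is $\frac12\prod_i\beta_i!$ when some $\beta_i>1$.
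\end{proof}

Theorem~\ref{thm:zs} is the case $k=1$ of eq.~\eqref{eq:sum1}. To obtain Theorem~\ref{thm:total}, note that the numbers claimed there satisfy eq.~\eqref{eq:sum2}, because $\sum_i(\beta_i-1)=n+1-k$. Taking $\beta=(\alpha_1+1,\alpha_2,\ldots,\alpha_k)$ in that equation determines $p^{(n)}_\alpha$ from compositions with a larger first part, so the solution is unique.

Finally, for $j>1$ let $\alpha^{(j)}$ be obtained from $\alpha$ by moving one unit from the $j$-th part to the first. Let $\alpha^{(j_1,\ldots,j_l)}$ be the result of $l$ such moves in succession, and put
\[
Y^\alpha_d=(n-1)!\,C(\alpha_1+1,d_1)\prod_{i=2}^kC(\alpha_i,d_i).
\]

\begin{theorem}\label{thm:explicit}
If $\alpha\models n$ and $\sum_i d_i\equiv n\pmod2$, then
\[
p^{(n)}_{\alpha,d}=\sum_{l\ge0}(-1)^l\sum_{(j_1,\ldots,j_l)}
\frac{Y_d^{\alpha^{(j_1,\ldots,j_l)}}}{\binom{\alpha_1+l+1}{2}}
\prod_{t=1}^l\frac{\binom{1+\alpha^{(j_1,\ldots,j_t)}_{j_t}}{2}}{\binom{\alpha_1+t}{2}},
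\]
where the inner sum is over the sequences in $\{2,\ldots,k\}$ that leave all parts positive.
\end{theorem}

\begin{proof}
With $\beta=(\alpha_1+1,\alpha_2,\ldots,\alpha_k)$, eq.~\eqref{eq:sum1} reads
\[
\binom{\alpha_1+1}{2}p^{(n)}_{\alpha,d}
=Y^\alpha_d-\sum_{j>1,\ \alpha_j>1}\binom{1+\alpha^{(j)}_j}{2}p^{(n)}_{\alpha^{(j)},d}.
\]
Substitute this identity into itself repeatedly. The first part grows at each step, so the process stops, and it gives the stated sum.
\end{proof}

\end{document}
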